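\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{\mathbf{P}}
\def\FF{\mathbb{F}}
\def\mm{\overline{\mathcal{M}}}
\def\hh{\overline{\mathcal{H}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Rational curves on Hurwitz spaces of dihedral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hurwitz space of dihedral covers of $\PP^1$ of prime degree $\ell$ with $2g+2$ branch points is algebraically hyperbolic away from a proper closed subset, once $\ell$ and $g$ exceed absolute constants. In particular, its rational and elliptic curves are not Zariski dense.
\end{abstract}

\maketitle

A moduli space of general type has no rational curve through its general point. Lang \cite{La} predicted much more: all its rational and elliptic curves, including the rigid ones, should lie in one proper closed subset. For a Hurwitz space this has a concrete meaning, because a rational curve is a family of covers of $\PP^1$ that can be written down with one free parameter. In this paper we establish the property predicted by Lang for a doubly infinite family of Hurwitz spaces. The family includes, for a fixed monodromy group, spaces of arbitrarily large dimension.

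We work over $\mathbb C$. Let $\ell\geq 5$ be a prime and put $n=2g+2$. We consider covers of $\PP^1$ of degree $\ell$ with dihedral monodromy group, having $n$ \emph{unordered} branch points whose local monodromies are reflections. Equivalently, we consider hyperelliptic curves of genus $g$ with a subgroup of order $\ell$ in their Jacobian. Spaces of this kind govern the Cohen--Lenstra heuristics over function fields \cite{EVW}. We denote by $\hh_g(\ell)$ the normal projective coarse moduli space obtained by adding admissible covers \cite{HM}. It has a finite branch map
$$\hh_g(\ell)\longrightarrow \mm_{0,n}/\mathfrak S_n,$$
and we write $\kappa$ for the pull-back of the ample class $\kappa_1$.

Earlier work on the birational type of Hurwitz spaces centres on the canonical class. Farkas \cite{F1} found effective canonical divisors on partial compactifications of four spaces of simply branched covers, and Farkas and Mullane \cite{FM} studied the case of ordered branch points. Positivity of the canonical class constrains the curves that move in a covering family, as in the bounds of \cite{F2} for $\mm_g$. Results about all curves have been obtained when the level is large compared with the dimension, see \cite{Bru} and \cite{BT}. Most recently, Looper and Yap \cite{LY} bounded the torsion of abelian varieties without isotrivial part over a complex function field, in terms of their dimension and the genus of the base. Our main concern is the opposite range, where $\ell$ is fixed and $g$ grows.

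\begin{theorem}\label{main}
There are absolute constants $g_0$ and $\ell_0$ with the following property. For every $g\geq g_0$ and every prime $\ell\geq \ell_0$ there is a proper closed subset $Z\subset \hh_g(\ell)$ such that, if $B$ is a smooth projective curve of genus $h$ and $f\colon B\to \hh_g(\ell)$ is a non-constant map with $f(B)\not\subseteq Z$, then $h\geq 2$ and
$$\deg f^*\kappa\leq 600\,(g-1)(h-1).$$
\end{theorem}

\begin{theorem}\label{cor}
For $g$ and $\ell$ as above, $Z$ contains every rational curve in $\hh_g(\ell)$ and the image of every non-constant rational map from an abelian variety. The non-isotrivial hyperelliptic curves of genus $g$ over $\mathbb C(t)$ whose Jacobian has a rational subgroup of order $\ell$ are not Zariski dense in the hyperelliptic locus.
\end{theorem}

The exceptional set cannot be avoided. When $\ell$ divides $g+1$, the curves $y^2=P(x)^2-Q(x)^\ell$, with $\deg P=g+1$ and $\deg Q=n/\ell$, form a unirational family with a point of order $\ell$. A proof of Vojta's conjecture has been announced in \cite{O}, which we have not been able to consult. Such a theorem would reduce the non-density statement to showing that $\hh_g(\ell)$ is of general type; our proof uses neither fact. We do not obtain the analogous theorem for simply branched covers. Our argument needs two local monodromies to commute only rarely, which fails for transpositions.

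We now describe the proof. A curve in $\hh_g(\ell)$ gives a ruled surface with a branch curve. We apply the Bogomolov--Miyaoka--Yau inequality to this pair, as Hirzebruch \cite{Hi} did for line arrangements. Most singular points of the branch curve contribute with the sign we want. The exceptions are vertical tangencies and six types of singularities, and we control these by two effective divisors in the class $\kappa$.

The first divisor vanishes to high order where two or four branch points collide with trivial monodromy. We construct it by the method of repeated restriction to the boundary, which Bakker and Grushevsky \cite{BG}, building on Tai \cite{T}, used to show that the slope of $\mm_g$ tends to zero. A local deformation of the ruling shows that this divisor also detects vertical tangencies, provided the cover is unramified along the fibre. The second divisor vanishes to high order on the degenerations with large monodromy, and accounts for the remaining cases.

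\section{The geometry of dihedral Hurwitz spaces}

Throughout, $c$ denotes an absolute constant and $c(T)$ a constant depending only on $T$. Both may change from line to line.

\subsection{Boundary divisors.}
We identify a reflection of $\FF_\ell$ with its fixed point. The $n$-tuples of reflections with product $1$ form a hyperplane in $\FF_\ell^n$, on which the braid group acts linearly. Its quotient by the constant tuples is $H^1(C,\FF_\ell)$, where $C$ is the hyperelliptic curve with the given branch points. The dihedral covers correspond to the points of $\PP H^1(C,\FF_\ell)$, which we call \emph{sheets}. They have no automorphisms.

Let $Y_n$ be the normalization of $\mm_{0,n}$ in the resulting \'etale cover of $\mathcal M_{0,n}$, so that $\hh_g(\ell)=Y_n/\mathfrak S_n$. It is irreducible by \cite{A}, has abelian quotient singularities, and has degree
$$\deg Y_n=\frac{\ell^{n-2}-1}{\ell-1}.$$
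The monodromy around a boundary divisor $\delta_I$ of $\mm_{0,n}$ has order dividing $2\ell$. We recall the formula
\begin{equation}\label{kappa}
\kappa=K_{\mm_{0,n}}+\delta=\sum_{\{I,I^c\}}\frac{(|I|-1)(n-|I|-1)}{n-1}\,\delta_I .
\end{equation}

For $|I|\in\{2,4\}$, let $E_I\subset Y_n$ be the part of the preimage of $\delta_I$ on which the product of the reflections indexed by $I$ is trivial. The map $Y_n\to\mm_{0,n}$ is unramified at the general points of $E_I$, and $E_I$ has degree at most $\ell^{-1}\deg Y_n$ over $\delta_I$. Distinct components over $\delta_I$ are disjoint. We write $E_I=E_I'+E_I''$, where $E_I''$ is the part on which the remaining reflections are all equal, and we set
$$E=\sum_{|I|=2}E_I+\sum_{|I|=4}E_I.$$

\subsection{Volumes.}
Let $V_r=\kappa^{r-3}/(r-3)!$, computed on $\mm_{0,r}$. By \cite{KMZ},
\begin{equation}\label{vr}
c^{-r}\,r!\leq V_r\leq c^r\, r!.
\end{equation}
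By \cite[Lemma 3.2]{M}, for real numbers $x_j\geq0$ we have
\begin{equation}\label{mirz}
\Bigl(\kappa+\sum_j x_j\psi_j\Bigr)^{r-3}\leq \exp\Bigl(\pi\sum_j\sqrt{x_j}\Bigr)\,\kappa^{r-3}.
\end{equation}
Finally, let $\Delta$ be a reduced divisor and $L$ a $\mathbb Q$-divisor on an $N$-dimensional projective variety with quotient singularities. Filtering sections by their order along $\Delta$ gives, for $0\leq t\leq T$,
\begin{equation}\label{basic}
\vol(L-t\Delta)\leq \vol(L-T\Delta)+N\int_t^T\vol_\Delta\bigl((L-x\Delta)|_\Delta\bigr)\,dx,
\end{equation}
where $\vol_\Delta$ is summed over the normalized components of $\Delta$; see \cite[Lemma 2.3 and Remark 2.4]{BG}.

\subsection{Degenerations of covers.}\label{germs}
By a \emph{germ} we mean a map from a disc, with coordinate $t$, to $\hh_g(\ell)$, such that for $t\neq0$ the branch points are distinct and their configuration has no automorphisms. Orders of vanishing are normalized by $\ord t=1$. The monodromy of a germ acts on $H^1(C,\FF_\ell)$, up to sign, and preserves the line defining the cover. The \emph{rank} of the germ is the codimension of the eigenspace containing that line.

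We can realize the branch points as a reduced curve $\Gamma$, without vertical components, in a $\PP^1$-bundle over the disc. Let $F$ be the fibre $t=0$, and choose a fibre coordinate $z$ which is finite on $\Gamma$. The family of covers gives a homomorphism from the fundamental group of the complement of $\Gamma\cup F$ to $\mathrm{AGL}_1(\FF_\ell)$. We denote by $\sigma$ the image of a meridian of $F$.

The curve $\Gamma$ is given by $n$ Puiseux series $z_j(t)$, its \emph{roots}. For each level $a>0$, the condition $\ord(z_j-z_{j'})\geq a$ is an equivalence relation. A class $I$ with $|I|\geq 2$ is a \emph{cluster}, and its \emph{depth} $d_I$ is the length of the interval of levels at which $I$ is a class. We put
$$k=\sum_I d_I\,(|I|-1).$$
The germ meets $\delta_I$ with multiplicity $d_I+d_{I^c}$.

For $x\in\Gamma\cap F$ we set
$$i_x=(\Gamma\cdot F)_x,\qquad \nu_x=i_x-\mult_x\Gamma,$$
and we let $k_x$ be the part of $k$ coming from the roots through $x$. Thus $\nu_x=0$ exactly when no branch at $x$ is tangent to $F$. If $z(x)=0$, then
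\begin{equation}\label{multi}
\mult_x\Gamma=\int_0^1\#\{j:\ord z_j\geq a\}\,da,\quad\text{and therefore}\quad i_x\leq k_x+\nu_x+1.
\end{equation}

Let $m$ be even and let $s$ be an $\mathfrak S_n$-invariant section of $m\kappa$ on $Y_n$. By (\ref{kappa}) we can write
$$s=\varphi\cdot\bigl(dz_1\cdots dz_n/\vol \mathrm{SL}_2\bigr)^m,$$
where $\varphi$ is a function on the space of covers of a fixed $\PP^1$ unbranched at $\infty$. Near a boundary point, $K+\delta$ is generated by the form with coefficient $1/(z_1-z_2)\cdots(z_n-z_1)$, for any cyclic order in which all clusters are intervals \cite{Bro}. Hence, if the roots do not all coincide at $t=0$,
\begin{equation}\label{order}
\ord s=\ord\varphi+mk.
\end{equation}

We call $x$ \emph{exceptional} if $\nu_x=0$ and $\Gamma$ has at $x$ either an ordinary quadruple point or a singularity of type $A_1$, $A_2$, $A_3$, $D_4$ or $D_5$.

\begin{proposition}\label{exc}
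Let $x$ be exceptional. If $\sigma=1$, then the $i_x$ local reflections have product $1$ in the case of a quadruple point, and are all equal in the other cases. For any given value of $\sigma$, there are at most $\ell^{i_x-1}$ possibilities for these reflections.
\end{proposition}
\begin{proof}
Suppose $\sigma=1$. The local monodromy group then either has order $2$ or is the whole dihedral group. At an ordinary quadruple point the product of the four meridians is central, so its image is a central rotation, which is trivial. In the other five cases the double cover branched along $\Gamma$ has a local fundamental group of order $2,3,4,8$ or $12$. This group has no quotient of order $\ell$, so the reflections are equal.

In general, the local braid acts on the tuple as conjugation by $\sigma$. This is an affine linear equation on $\FF_\ell^{i_x}$, which is non-trivial unless the braid acts as a scalar. The braid fixes the constant tuples, and by the case $\sigma=1$ it is not the identity. So it is not a scalar.
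\end{proof}

\section{Effective divisors on dihedral Hurwitz spaces}

We construct two effective $\mathbb Q$-divisors on $Y_n$ in the class $\kappa$. After averaging over $\mathfrak S_n$, both descend to $\hh_g(\ell)$.

\subsection{Collisions with trivial monodromy.}
The following argument adapts \cite[Section 2.5]{BG}.

\begin{theorem}\label{div1}
For every $T>0$ there are constants $\ell_1,n_1$ such that, for $\ell\geq\ell_1$ and $n\geq n_1$, there is an effective $\mathbb Q$-divisor $\mathcal D_1\sim_{\mathbb Q}\kappa$ with $\mathcal D_1\geq TE$.
\end{theorem}
\begin{proof}
Fix $i\in\{2,4\}$, and put $E'=\sum_{|I|=i}E'_I$ and $E''=\sum_{|I|=i}E''_I$. Since $T$ is arbitrary and we can take averages, it suffices to show, for $T\geq20$, that $\kappa-TE''$ and $\kappa-\frac{T}{20}E'$ are effective.

The degree of $E''_I$ over $\delta_I$ is at most $\ell^{6-n}\deg Y_n$. By (\ref{vr}), (\ref{mirz}) and (\ref{basic}),
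$$\vol(\kappa-TE'')\geq\bigl(1-c(T)\,c^n\,\ell^{6-n}\bigr)\vol(\kappa)>0.$$

We turn to $E'$. Let $Y_{r,j}$ be the normalization of $Y_r\times_{\mm_{0,r}}\mm_{0,r+j}$, which parametrizes covers with $j$ extra marked points on the target. Let $\Psi$ be the sum of the $\psi$ classes of the extra points. On $Y_{r,j}$ we again write $E'$ for the sum of the divisors $E'_I$ lying over $\delta_I\subset\mm_{0,r+j}$, where $I$ consists of $i$ branch points.

Each component of $E'_I$ maps generically finitely onto $Y_{r-i,j+1}\times\mm_{0,i+1}$. Its conormal class is the sum of the two $\psi$ classes at the node. So for $0\leq t\leq T$ the restriction of $\kappa+T\Psi-tE'$ to it is bounded above by the pull-back of
\begin{equation}\label{restr}
(\kappa+T\Psi-tE')\boxtimes(\kappa+T\psi).
\end{equation}

Set $J=\lfloor n/T\rfloor$ and $r_j=n+i(J-j)$ for $0\leq j\leq J$, and define
$$v_j(t)=\frac{\vol_{Y_{r_j,j}}(\kappa+T\Psi-tE')}{\deg Y_{r_j}\cdot(r_j+j-3)!}.$$
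From (\ref{basic}), (\ref{restr}) and the bound on the degree of $E_I$ we get
$$v_j(t)\leq v_j(T)+\frac{c(T)\,n^i}{\ell}\int_t^Tv_{j+1}(x)\,dx.$$
Suppose that $v_j(T)=0$ for all $j<J$. We iterate this inequality and bound $v_J$ by (\ref{mirz}). The integration is over a simplex of volume $T^J/J!$, so
$$V_{n+iJ}=v_0(0)\leq\frac1{J!}\Bigl(\frac{c(T)\,n^i}{\ell}\Bigr)^JV_{n+J}.$$
By (\ref{vr}) this gives $1\leq c^n(c(T)/\ell)^J$, which is false when $\ell$ and $n$ are large in terms of $T$. Hence $\kappa+T\Psi-TE'$ is big on $Y_{r_j,j}$ for some $j<J$.

Next we forget the extra points. Let $p$ forget the last one, whose cotangent class $\psi$ is base point free, and let $R\geq n$ be the number of points that remain. For any $a,b,\tau$,
\begin{equation}\label{push}
p_*\bigl(\psi\cdot(a\kappa+b\Psi-\tau E')\bigr)=(R-2)(a\kappa+b\Psi)+(a+b)\kappa-(R-1-i)\,\tau E'.
\end{equation}
This operation preserves effectivity. After division by $R-2$, it fixes $b$, multiplies $a+b$ by $1+\frac1{R-2}$, and multiplies $\tau$ by $1-\frac{i-1}{R-2}$. We start from $(a,b,\tau)=(1,T,T)$, and after $j\leq n/T$ steps we have $a\leq5$ and $\tau\geq T/2$. Thus $\kappa-\frac T{10}E'$ is effective on $Y_{r_j}$.

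It remains to pass from $r_j$ to $n$. Take an effective divisor in the class $\kappa-\tau E'$ on $Y_r$, with $\tau\geq1$ and $r\geq n+i$. After increasing $\tau$, we may assume that some component of $E'$ is not in its support. We restrict the divisor to that component, fix a general point of $\mm_{0,i+1}$, and push forward. This shows that $\kappa+\tau\Psi-\tau E'$ is effective on $Y_{r-i,1}$. By (\ref{push}), with $R=r-i$, the class $\kappa-\tau'E'$ is effective on $Y_{r-i}$, where
$$\frac1{\tau'}=\frac{(R-1)/\tau+1}{R-1-i}\leq\frac1\tau+\frac{10}n.$$
After at most $n/T$ such steps we reach $Y_n$ with $1/\tau\leq 20/T$.
\end{proof}

\subsection{Vertical tangencies.}
A germ with vertical tangencies need not meet $E$. Nevertheless $\mathcal D_1$ vanishes on it to high order.

\begin{proposition}\label{tilt}
Consider a germ with $\sigma=1$ whose roots do not all coincide at $t=0$. Let $u$ be the sum of $\sum_x\nu_x$ and the number of exceptional points. Then
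$$\ord\mathcal D_1\geq \frac T2\,u-3(k+u).$$
\end{proposition}
\begin{proof}
Write $m\mathcal D_1=\mathrm{div}(s)$ and let $\varphi$ be as in (\ref{order}). We may assume that $s$ does not vanish identically on the germ. Since $\sigma=1$, the cover extends across $F\setminus\Gamma$. We deform it, with a small parameter $\lambda$, in a bidisc around each point $x\in\Gamma\cap F$. Over an annulus $\rho/2\leq|z-z(x)|\leq\rho$ the cover stays unramified, so the local deformations glue uniquely to the unchanged part. We call a cluster \emph{trivial} if it has two or four elements and their reflections have product $1$.

Suppose that $x$ is exceptional. By Proposition \ref{exc}, unless $x$ has type $D_4$ it already has a trivial cluster of depth at least $\frac12$, and we leave it unchanged. In type $D_4$ the local monodromy has order $2$, so we can translate one branch by $\lambda$. This produces three nodes, each a trivial cluster of depth $1$.

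Suppose that $\nu_x>0$, and take $z(x)=0$. Near $x$ we replace the fibres $t=\mathrm{const}$ by the lines $t+\lambda z=\mathrm{const}$. Parametrize a branch of $\Gamma$ by $t=\tau^q$, and let $q'\leq q$ be its multiplicity. For small $\lambda\neq0$, the function $t+\lambda z$ has order $q'$ at $\tau=0$ and has $q-q'$ further critical points, all simple. So we obtain $\nu_x$ simple tangencies, each a trivial cluster of depth $\frac12$.

We must also bound the new value of $k_x$. For a root through $x$, let $\theta$ be the largest order of its difference with another root through $x$. Then $k_x\leq\sum\theta\leq2k_x$, where the sum is over the roots. Let $\theta'$ be the corresponding number for the new ruling, or zero if there is no other root. We claim that on each branch
$$q'\theta'\leq q\theta+q.$$
Let $P(\tau)$ be the point of the branch. Let $P'\neq P$ be a point of $\Gamma$ with the same value of $t+\lambda z$, whose coordinates differ from those of $P$ to order $D=q'\theta'$ in $\tau$. We may assume $D>q$, so that $t(P')/t(P)=1+O(\tau^{D-q})$. Move $P'$ along its branch until its $t$-coordinate equals $t(P)$. This changes its $z$-coordinate by $O(\tau^{D-q})$. The resulting point differs from $P$, because $t+\lambda z$ is injective on the parameters $\tau(1+o(1))$. Hence $q\theta\geq D-q$, as claimed. Summing over the branches and using (\ref{multi}), we find that the new value of $k_x$ is at most $2k_x+i_x\leq3k_x+2\nu_x$.

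We leave all other points unchanged. For small $\lambda\neq0$ the deformed family has several degenerate fibres. Their trivial clusters have total depth at least $u/2$, and their invariants $k$ add up to at most $3(k+u)$. By (\ref{order}) and the inequality $\mathcal D_1\geq TE$, the orders of $\varphi$ at all points of a small disc add up to at least $m\bigl(\frac T2u-3(k+u)\bigr)$. By the argument principle this sum does not depend on $\lambda$, so it equals the order of $\varphi$ on the original germ. One more use of (\ref{order}) finishes the proof.
\end{proof}

\subsection{Degenerations of large rank.}

\begin{theorem}\label{div2}
Fix $T\geq1$ and $\epsilon>0$. If $\ell$ is large in terms of $T$ and $\epsilon$, then for all $n\geq6$ there is an effective $\mathbb Q$-divisor $\mathcal D_2\sim_{\mathbb Q}\kappa$ having order at least $Tn$ on every germ of rank at least $\epsilon n$.
\end{theorem}
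\begin{proof}
We sort the germs into finitely many types and count the linear conditions that each type imposes on $H^0(Y_n,m\kappa)$, for $m\to\infty$.

\emph{Types.} Let $\mathfrak M$ be the stack obtained from $\mm_{0,n}$ by taking a root of order $2\ell$ of each boundary divisor. The sheets form a finite \'etale cover of $\mathfrak M$ with coarse space $Y_n$. After a base change, a germ lifts to a chart of $\mathfrak M$. Going once around $t=0$ acts on this lift by a permutation $\varpi\in\mathfrak S_n$, together with a lift $\widetilde\varpi$ of $\varpi$ to the chart. The limit of the germ is a stable pointed curve $R$, on which $\varpi$ acts by an automorphism. Let $S$ be the closure of the component through $[R]$ of the fixed locus of $\varpi$ in the open boundary stratum of $R$.

For a special point $p$ of the normalization of $R$, let $Q_p$ be the length of its orbit, and let $q_p$ be the order of $\varpi^{Q_p}$ on the component containing $p$. There are at most $3n$ special points. A component rotated with order $q>1$ contains at least $q$ of them and has two fixed points. Therefore, summing over orbits,
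\begin{equation}\label{orbits}
\sum(Q_p+q_p)\leq cn.
\end{equation}

Let $O$ be the set of orbits of nodes. For $o\in O$ of length $Q_o$, let $d_o\in(0,2\ell/Q_o]$ be the order of the smoothing parameter on the germ, reduced modulo $2\ell/Q_o$. The \emph{type} of the germ is $(\varpi,S,(d_o))$. If $p,p'$ are the branches of a node in $o$, then $d_o$ is a multiple of $1/(Q_pq_pq_{p'})$. Moreover, $\varpi$ and $S$ determine $d_o$ modulo $1/Q_o$. The sum of $1/d_o$ over its possible values is thus at most $Q_p(q_pq_{p'}+1+\log 2\ell)$, and (\ref{orbits}) gives
\begin{equation}\label{sumd}
\sum_{(d_o)}\ \prod_{o\in O}\frac1{d_o}\leq(c\log\ell)^n.
\end{equation}

The numbers $d_o$ determine $\widetilde\varpi$ up to conjugacy. The points of $\mathfrak M$ over $S$, together with such a lift, form a smooth proper stack $\mathfrak T$ which is unramified over $\mathfrak M$. Generically, $\mathfrak T$ is a gerbe over $S$ with group $\mu_{2\ell}^O$. Consider the sheets fixed by $\widetilde\varpi$ that lie in an eigenspace of codimension at least $\epsilon n$. They form a finite \'etale cover $\mathfrak T'\to\mathfrak T$, and
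\begin{equation}\label{rare}
\deg(\mathfrak T'/\mathfrak T)\leq n\,\ell^{-\epsilon n}\deg Y_n.
\end{equation}

\emph{Weights.} Choose local equations for $\mathfrak T$ that are eigenvectors of $\widetilde\varpi$, and give an equation with eigenvalue $e^{2\pi iw}$ the weight $w\in(0,1]$. Its order on a germ of the given type is positive and congruent to $w$ modulo $1$, so it is at least $w$. It therefore suffices to find a non-zero section of $m\kappa$ which, along each $\mathfrak T'$, lies in the ideal generated by the monomials of weight at least $mTn$. This ideal does not depend on the choice of equations.

There are two kinds of conormal directions. An orbit $o$ of nodes gives $Q_o$ line bundles of class $(\psi_p+\psi_{p'})/2\ell$, with weights
$$\frac{d_o}{2\ell}+\frac j{Q_o},\qquad 0\leq j<Q_o.$$
The remaining directions lie in the logarithmic cotangent bundle of the stratum, that is, in the bundle of quadratic differentials with simple poles at the special points. Taking residues embeds this bundle equivariantly in $\bigoplus_{q_p=1}\psi_p$, because at most two points on each component are omitted. Each eigenbundle therefore embeds in a sum of line bundles $\psi_p$ of the same rank. In this way an orbit of special points accounts for at most one direction of each weight $j/Q_p$, for $0<j<Q_p$.

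Since $Q^Q/Q!\leq e^Q$, the product of the inverse weights is at most $c^n\prod_o(2\ell/d_o)$. If $N'$ is the codimension of $S$, the number of monomials of weight less than $mTn$ is thus asymptotically at most
\begin{equation}\label{monom}
m^{N'}e^{Tn}\,c^n\prod_{o\in O}\frac{2\ell}{d_o}.
\end{equation}
We filter sections by their order along $\mathfrak T'$. The number of conditions is then at most the sum of $h^0(\mathfrak T',m\kappa+\Lambda)$, where $\Lambda$ runs over the line bundles attached to these monomials.

\emph{Sections on $\mathfrak T'$.} Mark the fixed points on the rotated components of $R$ and divide by $\varpi$. Let the component $v$ of the quotient have $r_v$ special points, and let $D_v$ be the degree of $R$ over it. Then $D_v=Q_pq_p$ for all $p$ over $v$. Denote the tautological classes of the quotient by a bar. On $S$, up to effective classes,
$$\kappa\leq\sum_vD_v\bar\kappa_v\qquad\text{and}\qquad\psi_p\leq\bar\psi_p/q_p.$$
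A monomial of weight $my$ in the directions of an orbit of nodes contributes at most $my/d_o$ to the coefficient of $\psi_p$. So it contributes at most $myD_vq_{p'}$ to the coefficient of $\bar\psi_p$. For directions of the second kind the bound is $myD_v$. Put $q_{p'}=1$ when $p$ is a marked point. We conclude that
$$m\kappa+\Lambda\leq m\sum_vD_v\Bigl(\bar\kappa_v+\sum_{p\in v}y_p\,q_{p'}\bar\psi_p\Bigr),\qquad\text{with}\quad\sum_py_p\leq2Tn.$$
Set $V(S)=\bigl(\sum_vD_v\bar\kappa_v\bigr)^{\dim S}/(\dim S)!$. By (\ref{mirz}), (\ref{orbits}) and the inequality $\sqrt{yq}\leq y+q$, the class on the right has asymptotically at most $m^{\dim S}c(T)^nV(S)$ sections on $S$, uniformly in $\Lambda$.

Consider a component of $\mathfrak T'$ with generic stabilizer $G\subseteq\mu_{2\ell}^O$, whose coarse space has degree $a$ over $S$. Its degree over $\mathfrak T$ is $a(2\ell)^{|O|}/|G|$. Only $G$-invariant monomials have sections on it, and they form a proportion $1/|G|$ of all monomials. This cancels the factor $(2\ell)^{|O|}$ in (\ref{monom}). By (\ref{sumd}) and (\ref{rare}), the types with given $\varpi$ and $S$ impose asymptotically at most
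\begin{equation}\label{cond}
m^{n-3}\deg Y_n\cdot\bigl(c(T)\,\ell^{-\epsilon}\log\ell\bigr)^n\,V(S)
\end{equation}
conditions.

\emph{Summation.} We claim that $\sum_{\varpi,S}V(S)\leq c^nn!$. First, $\prod_v D_v^{r_v-3}\leq c^n$, since $\sum_v D_v(r_v-3)\leq3n$. Next, the pair $(R,\varpi)$ is recovered from its unlabelled quotient by choosing the central vertex or edge, the rotations and their fixed points, in at most $c^n$ ways, and then the labels, in at most $n!$ ways. Finally, a quotient tree has volume $\prod_vV_{r_v}\leq c^n\prod_v(r_v-1)!$, divided by the order of its automorphism group. The product $\prod_v(r_v-1)!$ counts its planar structures, and there are at most $c^n$ planar trees of the relevant size. The claim follows.

On the other hand, $h^0(Y_n,m\kappa)\sim m^{n-3}\deg Y_n\cdot V_n$. By (\ref{vr}), this exceeds the sum of the terms (\ref{cond}) when $\ell$ is large in terms of $T$ and $\epsilon$.
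\end{proof}

\section{Curves on dihedral Hurwitz spaces}

We fix $T=10^5$ and $\epsilon=10^{-7}$, and assume that $\ell$ and $n$ are large. Let $Z$ be the union of the supports of $\mathcal D_1$ and $\mathcal D_2$, the boundary, and the locus where the configuration of branch points has a non-trivial automorphism. Let $f\colon B\to\hh_g(\ell)$ be as in Theorem \ref{main}.

By Tsen's theorem, the branch points form a curve $\Gamma$ in a $\PP^1$-bundle $X\to B$. Write $\Gamma\equiv n\xi+eF$, where $\xi=-\frac12\omega_{X/B}$ has square zero. The discriminant of $\Gamma\to B$ has degree
\begin{equation}\label{disc}
2e(n-1)=\sum_{b\in B}\sum_Id_I\,|I|(|I|-1),
\end{equation}
so $\Gamma^2=2en\geq0$. We choose $X$ with $\Gamma^2$ minimal. An elementary transformation at a point of multiplicity $\mu$ changes $\Gamma^2$ by $n(n-2\mu)$. Hence all points of $\Gamma$ have multiplicity at most $n/2$. A cluster with more than $n/2$ elements is invariant under monodromy, so by (\ref{multi}) it occurs only at levels less than $1$.

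We write $k_b$ for the invariant $k$ at $b\in B$. By (\ref{kappa}),
\begin{equation}\label{sumk}
\deg f^*\kappa\leq\sum_bk_b.
\end{equation}

\subsection{The Bogomolov--Miyaoka--Yau inequality.}
At each point $b$ with $k_b>0$ we modify $X$ in one of two ways.

In the \emph{first model} we set $X_b=X$ and $s_b=0$. In the \emph{second model} we obtain $X_b$ by repeatedly blowing up smooth points of the fibre at which the strict transform of $\Gamma$ has multiplicity greater than $n/100$. The fibre remains a reduced tree. By (\ref{multi}), the number $s_b$ of blow-ups satisfies
\begin{equation}\label{sb}
s_b\,(n/100-1)\leq k_b.
\end{equation}

In both cases we make a cyclic base change that splits $\Gamma$ into sections near $b$. We take the minimal semistable model dominating $X_b$ on which these sections are disjoint and avoid the nodes, and divide it by the Galois group. Doing this at every such $b$ gives a normal surface $\widetilde X\to X$, with strict transform $\widetilde\Gamma$.

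Let $U_b=0$ in the first model, and let $U_b$ be the strict transform of the fibre of $X_b$ in the second. Let $W_b$ be the reduced sum of the other components of the fibre $F_b$, and let $N_b$ be the number of nodes of $U_b$. We set $G_b=F_b-U_b$ and
$$L=K_{\widetilde X/B}+\sum_b\bigl((F_b)_{\mathrm{red}}-F_b\bigr)+\tfrac12\widetilde\Gamma.$$
The class $L$ has degree $g-1$ on the fibres, and pulls back to $\omega+\frac12\widetilde\Gamma$ on the semistable models. Define
$$\gamma(i)=\frac34\cdot\frac{i(n-i)}{n-1}-1$$
and
$$\beta_b=\sum_Id_I\,\gamma(|I|)-\bigl(L\cdot G_b-G_b^2+3N_b+s_b\bigr).$$

\begin{proposition}\label{bmy}
For any choice of models, $\sum_b\beta_b\leq(g-1)\max(2h-2,0)$.
\end{proposition}
\begin{proof}
In passing from $X$ to a semistable model, an edge of length $d$ with $i$ roots beyond it lowers $(\omega+\frac12\Gamma)^2$ by $d(\frac i2-1)^2$. The edges over $b$ with $i\leq1$ have total length at most $s_b$. We have $(\omega_{X/B}+\frac12\Gamma)^2=\frac12e(n-4)$, so (\ref{disc}) gives
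$$L^2\geq\sum_b\Bigl(\sum_Id_I\,\gamma(|I|)-s_b\Bigr).$$
Put $\chi=\max(2h-2,0)$. It remains to prove that
\begin{equation}\label{ineq}
L^2\leq(g-1)\chi+\sum_b\bigl(L\cdot G_b-G_b^2+3N_b\bigr).
\end{equation}
All terms on the right are non-negative, so we may assume $L^2>0$. Then $L$ is big.

Let $W=\sum_bW_b$, with two general fibres added if $h=0$, and let $\Delta=W+\frac12\widetilde\Gamma$. The pair $(\widetilde X,\Delta)$ is log canonical, and
$$K_{\widetilde X}+\Delta\equiv L+\sum_bG_b+\chi F$$
is big. Langer \cite[Theorem 0.1]{Lg} proves that $(K+\Delta)^2\leq3e_{\mathrm{orb}}$ for every log canonical surface pair such that a multiple of $K+\Delta$ is effective.

Along $W$ our pair is locally a quotient of a normal crossing pair having a component with coefficient $1$, so the local orbifold Euler numbers vanish there. Outside $W$, both $\widetilde X$ and $\widetilde\Gamma$ are smooth. Computing topological Euler characteristics fibre by fibre, we find
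$$e_{\mathrm{orb}}=e_{\mathrm{top}}(\widetilde X\setminus W)-\tfrac12e_{\mathrm{top}}(\widetilde\Gamma\setminus W)=(g-1)\chi+\sum_b(L\cdot G_b+N_b).$$
Expanding $(K_{\widetilde X}+\Delta)^2$ now gives (\ref{ineq}).
\end{proof}

\subsection{The contribution of one fibre.}
We fix $b$ and drop it from the notation $k_b,s_b,\beta_b$. By concavity,
\begin{equation}\label{gam}
\gamma(i)\geq\frac{i-1}4\qquad\text{for}\quad2\leq i\leq\frac{3n}5.
\end{equation}
The clusters with more than $n/2$ elements have total depth less than $1$, and $\gamma\geq-1$. In the first model we therefore have
\begin{equation}\label{first}
\beta\geq\frac{k-n}4-1-(g-1)\geq\frac{k-3n}4.
\end{equation}

Now consider the second model. At a smooth point $x$ of the fibre of $X_b$, we apply the definitions of Section \ref{germs} to the strict transform of $\Gamma$. At a node $y$ of that fibre, let $i_y$ be the number of roots through $y$. We put
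$$u=\sum_x\nu_x+\frac12\sum_yi_y+\#\{\text{exceptional points}\}.$$
For $s=0$ this agrees with the number $u$ in Proposition \ref{tilt}.

\begin{proposition}\label{rank}
The germ at $b$ has rank at least $u-2s-4$. If $\sigma\neq1$ and the fibre of $X$ contains at least $n/2$ points with $i_x=1$, then the rank is at least $n/2-3$.
\end{proposition}
\begin{proof}
The local fundamental group of the complement of a plane curve germ is generated by the meridians lying in a general line. The fibre of $X_b$ is a tree of spheres. By van Kampen's theorem, the fundamental group of a tube around it, with $\Gamma$ and the fibre removed, is therefore generated by one meridian for each of the $s+1$ components, together with $\mult_x\Gamma$ meridians of $\Gamma$ at each point $x$ of the fibre. At a node $y$ this multiplicity is at most $i_y/2$.

Combining this with Proposition \ref{exc}, we see that at most $\ell^{2(s+1)+n-u}$ homomorphisms from this group to $\mathrm{AGL}_1(\FF_\ell)$ send the meridians of $\Gamma$ to reflections. An eigenspace of dimension $D$ gives at least $\ell(\ell^D-1)\geq\ell^D$ of them. So its codimension $n-2-D$ is at least $u-2s-4$.

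For the second statement, observe that $\sigma$ commutes with the reflections at the points with $i_x=1$. A non-trivial translation commutes with no reflection, so the multiplier of $\sigma$ is not $1$. All sheets in the same eigenspace have the same multiplier. For each of them, these $n/2$ reflections must all have the same fixed point as the corresponding $\sigma$. Hence the eigenspace has dimension at most $n/2+1$.
\end{proof}

\begin{proposition}\label{local}
If $u\leq n/100$, then in the second model $\beta\geq k/128-5u$.
\end{proposition}
\begin{proof}
The number $-G_b^2$ is the sum of the inverse lengths of the edges joining $U_b$ to $W_b$ in the semistable model. We split $L\cdot G_b-G_b^2$ into contributions from the points of the fibre of $X_b$. A node $y$ with $i_y>0$ contributes $i_y/2$ to $L\cdot G_b$, and gives two edges of length at least $1/i_y$. Its total is at most $5i_y/2$. A smooth point $x$ with $i=i_x\geq2$ contributes $i/2-1$ to $L\cdot G_b$, and gives one edge of length at least $1/(1+\nu_x)$. Its total is at most $i/2+\nu_x$.

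For such a point $x$, define
$$\beta_x=\sum_{I\text{ at }x}d_I\bigl(\tfrac34|I|-1\bigr)-\frac i2-\nu_x,$$
where levels are measured on $X_b$. Let $k'$ be the part of $k_x$ that does not come from the classes $\{j:\ord z_j\geq a\}$ with $0<a\leq1$. Then $k_x\leq i-1+k'$. From (\ref{multi}) and the inequality $\frac34|I|-1\geq\frac12(|I|-1)$ we obtain
$$\beta_x\geq\frac i4-1+\frac{k'}2-\frac74\nu_x.$$

If $\nu_x>0$, this gives $\beta_x\geq k_x/4-3\nu_x$. If $x$ is exceptional, then $k_x\leq3$ and $\beta_x\geq-\frac12$. Otherwise, the Puiseux expansions show that we are in one of the cases
$$i\geq5;\qquad i=4,\ k'\geq\tfrac12;\qquad i=3,\ k'\geq\tfrac23;\qquad i=2,\ k'\geq\tfrac32.$$
Indeed, the smaller values of $k'$ correspond to the ordinary quadruple point, to $D_4$ and $D_5$, and to $A_1$, $A_2$ and $A_3$. In each of these four cases $\beta_x\geq k_x/32$. So we always have $\beta_x\geq k_x/32-3\nu_x$, with $1$ subtracted when $x$ is exceptional.

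Since $i\leq n/100+u\leq n/50$, replacing $\frac34|I|-1$ by $\gamma(|I|)$ in $\beta_x$ loses at most $k_x/64$. All remaining clusters have at most $n/2+2u$ elements, so (\ref{gam}) applies to them. As $N_b\leq s$, we get $\beta\geq k/64-5u-4s$, and we conclude by (\ref{sb}).
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{cor}.}
We show that at each point $b$ with $k_b>0$ one of the two models satisfies
\begin{equation}\label{goal}
\beta_b\geq\frac{k_b}{256}-\frac{15}T\ord_b\mathcal D_1-\frac1T\ord_b\mathcal D_2.
\end{equation}

If $k\geq6n$, this follows from (\ref{first}). If the germ at $b$ has rank at least $\epsilon n$, it follows from (\ref{first}) and Theorem \ref{div2}. So we assume that $k<6n$ and that the rank is less than $\epsilon n$, and we use the second model. Then $s\leq700$ by (\ref{sb}), and $u\leq2\epsilon n$ by Proposition \ref{rank}. Hence Proposition \ref{local} applies, and it gives (\ref{goal}) if $k\geq n/1000$.

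Suppose finally that $k<n/1000$, so that $s=0$. By (\ref{multi}), every point with $i_x\geq2$ satisfies $i_x\leq2(k_x+\nu_x)$. Thus at least $n/2$ points of the fibre have $i_x=1$, and Proposition \ref{rank} forces $\sigma=1$. Proposition \ref{tilt} now gives
$$5u\leq\frac{15}T\bigl(\ord_b\mathcal D_1+3k\bigr)\leq\frac{15}T\ord_b\mathcal D_1+\frac k{256}.$$
Together with Proposition \ref{local}, this proves (\ref{goal}).

The curve $f(B)$ is not contained in the support of $\mathcal D_1$ or $\mathcal D_2$, and both divisors have class $\kappa$. We sum (\ref{goal}) over $b$, and use (\ref{sumk}) and Proposition \ref{bmy}, to find
$$\frac1{300}\deg f^*\kappa\leq\Bigl(\frac1{256}-\frac{16}T\Bigr)\deg f^*\kappa\leq(g-1)\max(2h-2,0).$$
The left side is positive because $\kappa$ is ample. Theorem \ref{main} follows.

For Theorem \ref{cor}, the assertion about rational curves is immediate. Suppose that a non-constant rational map from an abelian variety has image not contained in $Z$. Fix a general complete intersection curve in the abelian variety, multiply it by an integer $a$, and take a general translate. This yields maps to $\hh_g(\ell)$ from a fixed curve, with images not contained in $Z$ and with $\kappa$-degree growing like $a^2$. That contradicts Theorem \ref{main}.

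Finally, a non-isotrivial hyperelliptic curve over $\mathbb C(t)$ with a rational subgroup of order $\ell$ defines a rational curve in $\hh_g(\ell)$. Its moduli point therefore lies in the image of $Z$ under the finite branch map, which is a proper closed subset. \qed

\end{document}
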